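\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{propos}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corol}{Corollary}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{ass}{Assumption}
\newtheorem{standass}{Standing assumption}
\newtheorem{rmk}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{\Large Bounded Solutions of Singular Cascades and the Instability of Monopoli's Model Reference Adaptive Controller}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The augmented-error controller proposed by Monopoli in 1974 is the ancestor of most model reference adaptive schemes. Its stability proof has a gap, which later designs avoided by changing the controller. Whether the unmodified controller is correct was posed as an open problem by Morse. This paper shows that it is not. For every minimum-phase plant with unit high-frequency gain and relative degree at least two, and for every reference model, there are admissible filters for which the tracking error can grow exponentially while the augmented error vanishes exponentially. This happens without disturbances or unmodelled dynamics, and for every adaptation gain. The variant with a static error equation, also included in Morse's problem, fails for every relative degree. The proof writes the closed loop near infinity as a cascade and constructs a bounded solution of that cascade.
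\end{abstract}

\section{Introduction}

Many stability proofs in control have two steps. One shows that some error signal converges, and then that the system driven by this signal converges too. For cascades of globally asymptotically stable systems, the second step is legitimate exactly when the solutions are bounded; see \cite{SEISUA,SON89} for autonomous systems and \cite{PANLOR} for time-varying ones. Chaillet and Lor\'{\i}a \cite{CHALOR} extended this principle to subsystems whose estimates depend on tuning parameters. They use a bound on the trajectories to fix the constants of the driven subsystem, and only afterwards make its perturbation small with respect to those constants.

Model reference adaptive control has an old instance of a missing boundedness argument. Monopoli \cite{MON} introduced the \emph{augmented error} in order to treat plants of arbitrary relative degree. A Lyapunov function shows that this error is square integrable and that the parameter estimates are bounded, but it does not bound the state of the plant. Feuer, Barmish and Morse \cite{FBM} showed that an auxiliary system used in Monopoli's argument has unbounded solutions. This invalidated the proof without deciding whether the controller works. Globally convergent schemes were then obtained by modifying the controller, through nonlinear damping \cite{FEUMOR}, normalization \cite{MOR80,NLV} or backstepping \cite{KKK}; see also \cite{IOASUN}. The classical instability examples, such as those of \cite{ROHRS}, rely on unmodelled dynamics or disturbances, so they do not concern the ideal case.

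Morse included the question in a collection of unsolved problems, under the title \emph{Is Monopoli's model reference adaptive controller correct?} \cite{MOR04}. He describes two versions of the controller, with a first-order and a static error equation respectively. Correctness is known for the first version when the relative degree is one, and it is known when a single scalar parameter is tuned. We are not aware of a proof or a counterexample in the remaining cases.

In this paper we answer the question in the negative, for the first version at every relative degree larger than one and for the second version at every relative degree. The failure can be produced for \emph{any} plant in the class. We work at infinity. After an exponential rescaling, the closed loop becomes a cascade driven by the inverse of the amplitude of the signals, and a bounded solution of this cascade that stays away from zero is an unbounded solution of the adaptive loop. The theorem of \cite{CHALOR} does not apply, because the interconnection is singular and the driven subsystem need not be stable, so we prove a substitute in which the constants are chosen in the same order. We then construct filters for which the driven subsystem has an exact periodic solution.

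Section \ref{sec:def} states the problem and derives the error equations. The result on cascades is in Section \ref{sec:casc}, and the answer to Morse's question is in Section \ref{sec:app}. Section \ref{sec:proofs} collects the proofs, and Section \ref{sec:concl} concludes.

\section{Definitions and preliminary results}\label{sec:def}

\noindent{\bf Notation.} We write $D:=d/dt$ and $|\cdot|$ for the Euclidean norm. The transpose $^\top$ never involves conjugation. A polynomial is \emph{Hurwitz} if all its zeros have negative real part. The divided difference of a polynomial $Q$ is the polynomial $Q[s',s]:=(Q(s)-Q(s'))/(s-s')$. A set of real numbers is \emph{symmetric} if it is invariant under a change of sign. \emph{Smooth} means $C^\infty$, and $C_b^\infty$ is the set of smooth functions on $[0,\infty)$ whose derivatives of each order, including order zero, are bounded.

\subsection{Monopoli's controller}

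We follow the formulation of \cite{MOR04}, with a known high-frequency gain equal to one. The plant and the reference model are minimal realizations of
\begin{equation}\label{plant}
\alpha(D)y=\beta(D)u\,,\qquad M(D)y_r=r\,.
\end{equation}

\begin{standass}
The real polynomials $\alpha$, $\beta$ and $M$ are monic, $\alpha$ and $\beta$ are coprime, and $\beta$ and $M$ are Hurwitz. The plant has order $p:=\deg\alpha$ and relative degree $m:=p-\deg\beta\geq1$, and $\deg M=m$.
\end{standass}

A pair $(A,b)\in\R^{n\times n}\times\R^n$ is \emph{admissible} if it is controllable, $A$ is Hurwitz and $n\geq p$. Given such a pair and a gain $g>0$, the controller is
\begin{subequations}\label{ctrl}
\begin{align}
&\dot z_1=Az_1+by\,,\qquad \dot z_2=Az_2+bu\,,\qquad z:=(z_1,z_2)\,,\label{ctrl:a}\\
&Q(D)\phi=z\,,\qquad Q(D)w=u-r\,,\label{ctrl:b}\\
&u=\hat\theta^\top z+r\,,\qquad \dot{\hat\theta}=-g\,\phi\, e\,.\label{ctrl:c}
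\end{align}
\end{subequations}
The polynomial $Q$ and the augmented error $e$ are defined in one of two ways.
\begin{itemize}
\item[(I)] The model factors as $M=(s+\lambda)Q$ with $\lambda>0$, and
\[
e:=y-y_r-\hat y\,,\qquad \dot{\hat y}=-\lambda\hat y+w-\hat\theta^\top\phi\,.
\]
\item[(II)] $Q:=M$ and $e:=y-y_r-w+\hat\theta^\top\phi$.
\end{itemize}
Version (I) is Monopoli's. Version (II) is the gradient scheme without normalization. We set $\ell:=\deg Q$, so that $\ell=m-1$ in (I) and $\ell=m$ in (II).

\begin{defin}[Correctness]\label{def:correct}
A version of the controller is \emph{correct for the relative degree $m$} if, for every plant and model of that relative degree, every admissible pair, every $g>0$ and every bounded piecewise continuous $r$, all solutions of \eqref{plant}, \eqref{ctrl} are bounded and satisfy $y(t)-y_r(t)\to0$.
\end{defin}

If $\ell=0$, that is, for version (I) with $m=1$, then $e$ equals the tracking error up to a decaying exponential. Correctness is classical in this case \cite{MOR04,IOASUN}.

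\subsection{The error equations}

With an admissible pair we associate the polynomials and polynomial vectors
\[
\gamma(s):=\det(sI-A)\,,\quad v(s):=\adj(sI-A)\,b\,,\quad V:=(\beta v,\alpha v)\,,\quad B:=\beta MQ\,,\quad L:=\gamma B\,.
\]
Thus $\nu:=\deg B=p+\ell$ and $\deg L=n+p+\ell$. The next statement produces closed-loop solutions from one scalar function $\xi$. It is a form of the standard matching argument, and is proved in Section \ref{proof:error}.

\begin{propos}[Error equations]\label{prop:error}
The components of $V$ span the real polynomials of degree at most $n+p-1$. In particular, $\theta^{\star\top}V=\gamma(\alpha-M\beta)$ for some $\theta^\star\in\R^{2n}$. Let $g=1$, let $r$ be smooth, and let $(\xi,\theta,e)$ be a smooth solution of
\begin{subequations}\label{err}
\begin{align}
&L(D)\xi=\theta^\top Q(D)\phi+r\,,\qquad \phi:=V(D)\xi\,,\qquad \dot\theta=-\phi\,e\,,\label{err:a}\\
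&\dot e=-\lambda e+\theta^\top\phi\quad\text{in version (I)}\,,\qquad e=\theta^\top\phi\quad\text{in version (II)}\,.\label{err:b}
\end{align}
\end{subequations}
Then, for every solution $y_r$ of the reference model, the closed loop has a solution with these $\phi$ and $e$, with $\hat\theta=\theta^\star+\theta$ and with $y=(Q\gamma\beta)(D)\xi$.
\end{propos}

\section{Bounded solutions of cascades}\label{sec:casc}

Let $\sigma>0$, let $c$ be a positive integer and let $\Omega$ be a constant square matrix. We study the cascade
\begin{subequations}\label{casc}
\begin{align}
\dot x_1&=f(x_1,x_2)+\eta(t)\rho\,,\label{casc:a}\\
\rho^c\,\dot x_2&=-a(x_1)\Omega x_2+\rho^c\,h(x_1,x_2)\,,\label{casc:b}\\
\dot\rho&=-\sigma\rho\,,\label{casc:c}
\end{align}
\end{subequations}
in which $\rho$ and $a$ are scalar.

\begin{thm}\label{thm:casc}
Let Assumptions \ref{A1}--\ref{A3} hold. For every sufficiently small $\rho(0)>0$, the system \eqref{casc} has a solution on $[0,\infty)$ such that
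\[
x_1(t)-\bar x_1(t)\to0\qquad\text{and}\qquad x_2(t)=O(\rho(t)^c)\qquad\text{as } t\to\infty\,.
\]
\end{thm}

\begin{ass}[Periodic solution of the decoupled subsystem]\label{A1}
The system $\dot x_1=f(x_1,0)$ has a periodic solution $\bar x_1$. The functions $f$, $h$ and $a$ are smooth near the orbit of $(\bar x_1,0)$.
\end{ass}

\begin{ass}[Singular term]\label{A2}
The function $a$ is positive along $\bar x_1$. The matrix $\Omega$ is either the identity, or skew-symmetric and invertible.
\end{ass}

\begin{ass}[Regular term]\label{A3}
The function $\eta$ belongs to $C_b^\infty$.
\end{ass}

The proof is in Section \ref{proof:casc}. It first bounds the Lipschitz constant of the driven subsystem in a tube around the orbit. It then uses an asymptotic expansion to make the perturbation decay at a rate larger than this constant, and it chooses $\rho(0)$ last. Correcting a truncated formal series by a fixed point argument is a classical technique; see \cite{WASOW}.

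\begin{rmk}
Neither stability nor hyperbolicity of $\bar x_1$ is assumed, and $\sigma$ may be arbitrarily small. Both points are needed below, where $\sigma$ is small and the Floquet multipliers of the orbit are unknown.
\end{rmk}

\section{Application in adaptive control}\label{sec:app}

When $\phi$ is very large, the tuner in \eqref{err} keeps $\theta$ almost orthogonal to $\phi$. In the limit, $\theta$ moves only along $\phi$ while staying orthogonal to it, so that $|\theta|$ is constant. The tuner then follows the regressor without reducing the parameter error. If $\ell\geq1$, the relation $\theta^\top\phi\equiv0$ does not force the input $\theta^\top Q(D)\phi$ of \eqref{err:a} to vanish. The following result, proved in Section \ref{proof:per}, shows that this input can sustain exponential growth.

\begin{propos}[Periodic motion at infinity]\label{prop:per}
Let $\ell\geq1$. There exist an admissible pair $(A,b)$, a number $\sigma>0$ and real trigonometric polynomials $\bar\xi\not\equiv0$, $\kappa\not\equiv0$ and $\bar\theta$, with a common period, such that $\xi:=e^{\sigma t}\bar\xi$, $\phi:=V(D)\xi$ and $\bar\phi:=e^{-\sigma t}\phi$ satisfy
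\begin{equation}\label{limit}
L(D)\xi=\bar\theta^\top Q(D)\phi\,,\qquad \dot{\bar\theta}=-\kappa\bar\phi\,,\qquad \bar\theta^\top\bar\phi=0\,,\qquad|\bar\phi|=1\,.
\end{equation}
\end{propos}

Theorem \ref{thm:casc} turns this limiting motion into true solutions. This gives our main result.

\begin{thm}\label{thm:main}
Consider version (I) with $m\geq2$, or version (II) with $m\geq1$. For every plant and every reference model there exist an admissible pair $(A,b)$, a number $\sigma>0$ and a trigonometric polynomial $\bar y\not\equiv0$ with the following property. For every $g>0$ and every $r\in C_b^\infty$, the closed loop \eqref{plant}, \eqref{ctrl} has a solution on $[0,\infty)$ such that, for some $c_0>0$,
\[
y(t)-y_r(t)=c_0\,e^{\sigma t}\big(\bar y(t)+o(1)\big)\,,\qquad e(t)=O(e^{-\sigma t})\qquad\text{as }t\to\infty\,.
\]
Along this solution, $\hat\theta$ is asymptotic to a nonconstant periodic function.
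\end{thm}

Together with the classical case $\ell=0$, this answers the question of \cite{MOR04}.

\begin{corol}
Version (I) is correct for the relative degree $m$ if and only if $m=1$. Version (II) is correct for no relative degree.
\end{corol}

\begin{rmk}
The class $C_b^\infty$ contains $r\equiv0$ and all finite sums of sinusoids. Hence the instability is removed neither by a small adaptation gain nor by a rich reference. The proofs for normalized tuners use the square integrability of $\dot{\hat\theta}$ \cite{IOASUN}, which fails for the solutions of Theorem \ref{thm:main}.
\end{rmk}

\begin{rmk}
The pair $(A,b)$ that we construct depends on the plant and on the model. Its dimension exceeds $p$, which the problem allows since $n$ is only an upper bound on the order, and some of its modes are lightly damped. We do not claim that every admissible pair fails, nor that the diverging solutions fill an open set.
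\end{rmk}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:casc}}\label{proof:casc}

Write $\rho=\rho_0e^{-\sigma t}$ with $0<\rho_0\leq1$. Let $\mathcal P$ be the class of smooth functions on $[0,\infty)$ whose derivatives of each order, including order zero, grow at most polynomially. It is closed under sums, products and differentiation.

A linear system with smooth periodic coefficients and with forcing in $\mathcal P$ has a solution in $\mathcal P$. Indeed, a real Floquet transformation makes the coefficients constant. We integrate from $+\infty$ on the spectral subspace of the eigenvalues with positive real part, and from $0$ on the complementary one. The result grows at most polynomially, and the equation gives the same for its derivatives.

\subsubsection{Approximate solutions}

For an integer $N\geq2c$, we look for
\[
x_1^a=\bar x_1+\sum_{j=1}^N\rho^jx_{1,j}\,,\qquad x_2^a=\sum_{j=1}^N\rho^jx_{2,j}\,,
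\]
with coefficients in $\mathcal P$ that do not depend on $\rho_0$. We substitute in \eqref{casc}, use $D(\rho^jx)=\rho^j(\dot x-j\sigma x)$, expand $f$, $h$ and $a$ at $(\bar x_1,0)$, and equate the coefficients of $\rho^j$ for $j=1,\dots,N$.

Equation \eqref{casc:b} expresses $a(\bar x_1)\Omega x_{2,j}$ in terms of coefficients of index smaller than $j$ and their derivatives. By Assumption \ref{A2}, this determines $x_{2,j}\in\mathcal P$. In particular $x_{2,j}=0$ for $j<c$, and $x_{2,c}=(a(\bar x_1)\Omega)^{-1}h(\bar x_1,0)$ is periodic. Equation \eqref{casc:a} then gives
\[
\dot x_{1,j}=\Big(\frac{\partial f}{\partial x_1}(\bar x_1,0)+j\sigma I\Big)x_{1,j}+(\text{a known element of }\mathcal P)\,,
\]
which has a solution in $\mathcal P$. This defines $x^a=(x_1^a,x_2^a)$ by induction.

For every $k$, we have $\sup_{t\geq0}(1+t)^k\rho(t)\to0$ as $\rho_0\to0$. Hence, for fixed $N$,
\begin{equation}\label{unif}
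x_1^a-\bar x_1\to0\quad\text{and}\quad \rho^{-c}x_2^a-x_{2,c}\to0\qquad\text{as }\rho_0\to0\,,\ \text{uniformly in }t\geq0\,.
\end{equation}
By Taylor's formula, $x^a$ satisfies \eqref{casc:a} and \eqref{casc:b} up to errors bounded by $C_N(1+t)^{k_N}\rho^{N+1}$, where $C_N$ and $k_N$ do not depend on the small number $\rho_0$.

\subsubsection{Exact solutions}

The function $x^a+\delta$, with $\delta=(\delta_1,\delta_2)$, solves \eqref{casc} if and only if
\begin{equation}\label{delta}
\dot\delta_1=F_1(t,\delta)\,,\qquad \dot\delta_2=-\rho^{-c}a(x_1^a)\Omega\delta_2+F_2(t,\delta)\,,
\end{equation}
where
\begin{align*}
F_1&:=f(x^a+\delta)+\eta\rho-\dot x_1^a\,,\\
F_2&:=h(x^a+\delta)-\dot x_2^a-a(x_1^a+\delta_1)\,\Omega\,\rho^{-c}x_2^a-\big(a(x_1^a+\delta_1)-a(x_1^a)\big)\,\Omega\,\rho^{-c}\delta_2\,.
\end{align*}
By \eqref{unif}, there is a constant $\Lambda>0$, \emph{independent of $N$}, such that $F:=(F_1,F_2)$ is $\Lambda$-Lipschitz in $\delta$ on the tube $|\delta|\leq\rho^c$ whenever $\rho_0$ is below a threshold that depends on $N$. Moreover,
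\begin{equation}\label{resid}
|F(t,0)|\leq C_N(1+t)^{k_N}\rho^{N+1-c}\,,
\end{equation}
after enlarging $C_N$.

We now fix $N$ so that $\chi:=(N-c)\sigma\geq4\Lambda$, and we use the norm $\|\delta\|:=\sup_{t\geq0}\rho^{c-N}|\delta(t)|$ on continuous functions. Its unit ball lies in the tube, because $N\geq2c$. Let $\Psi(t,\tau)$ be the transition matrix of the linear part of the second equation in \eqref{delta}. Consider the map
\[
\delta\ \mapsto\ \Big(-\int_t^\infty F_1(\tau,\delta(\tau))\,d\tau\,,\ \int_{t_*}^t\Psi(t,\tau)F_2(\tau,\delta(\tau))\,d\tau\Big)\,.
\]
If $\Omega$ is skew-symmetric, then $\Psi$ is orthogonal and we take $t_*=\infty$. If $\Omega=I$, we take $t_*=0$ and $\rho_0$ so small that $\rho^{-c}a(x_1^a)\geq2\chi$. Then $|\Psi(t,\tau)|\leq e^{-2\chi(t-\tau)}$ for $t\geq\tau$.

In both cases each integral operator has norm at most $1/\chi$. The map therefore has Lipschitz constant at most $2\Lambda/\chi\leq1/2$ on the unit ball. By \eqref{resid}, the image of $0$ has norm at most $1/2$ when $\rho_0$ is small. So the map is a contraction of the unit ball, and its fixed point solves \eqref{delta} with $|\delta|\leq\rho^c$. The solution $x^a+\delta$ has the stated properties. \qed

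\subsection{Proof of Proposition \ref{prop:per}}\label{proof:per}

We look for $\xi$ as a finite sum of exponentials with equally spaced frequencies. The equations \eqref{limit} then reduce to linear conditions on the scalar products of the Fourier coefficients of $\bar\phi$. We meet these conditions by choosing the basis in which the filter is realized.

We use twice the following fact of linear algebra.
\begin{itemize}
\item[($*$)] Let a finite system of real affine equations depend continuously on a parameter. If its linear part is onto at one value of the parameter, then every solution at that value extends to a continuous family of solutions for nearby values.
\end{itemize}
We also need a variant of the classical existence theorem for positive quadrature rules \cite{TCHAK}.

\begin{lemma}\label{lem:quad}
Let $\Phi:\R\to\R^d$ be continuous and even, with linearly independent components. Let $\varrho$ be continuous and positive, with $\varrho\Phi$ integrable, and let $\mathcal T\subset\R$ be symmetric and dense. Then there is a finite symmetric set $\mathcal T_0\subset\mathcal T$ such that $\Phi(\mathcal T_0)$ spans $\R^d$ and such that every finite symmetric set $\mathcal T_1\supset\mathcal T_0$ carries positive even weights $\mu_\tau$ with
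\[
\sum_{\tau\in\mathcal T_1}\mu_\tau\Phi(\tau)=\bar\Phi:=\int_\R\varrho(\tau)\Phi(\tau)\,d\tau\,.
\]
\end{lemma}

\begin{proof}
Suppose that $\bar\Phi$ is not interior to the convex cone generated by $\Phi(\mathcal T)$. Then some $x\neq0$ satisfies $x^\top\bar\Phi\leq0$ and $x^\top\Phi\geq0$ on $\mathcal T$, hence on $\R$. This forces $x^\top\Phi\equiv0$, which is excluded.

The cone therefore contains a simplex with $\bar\Phi$ in its interior. Its vertices involve finitely many nodes, which together with their opposites form $\mathcal T_0$. For small $t>0$, the point $\bar\Phi-t\sum_{\tau\in\mathcal T_1}\Phi(\tau)$ lies in the simplex. This gives weights that are at least $t$, and we replace $\mu_\tau$ by $(\mu_\tau+\mu_{-\tau})/2$.
\end{proof}

Let $\varrho_Q$ be the probability density on $\R$ proportional to $|Q(i\tau)|^{-2}$. It is even, and its moments of order smaller than $\ell$ exist. We can thus define the real monic polynomial of degree $\ell-1$
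\begin{equation}\label{R}
R_\sigma(s):=\int_\R Q[\sigma+i\tau,s]\,\varrho_Q(\tau)\,d\tau\,.
\end{equation}

\begin{lemma}\label{lem:R}
The polynomial $R_\sigma$ is Hurwitz for all sufficiently small $|\sigma|$.
\end{lemma}

\begin{proof}
By continuity it suffices to treat $\sigma=0$. Let $\re s>0$. The function $s'\mapsto1/(Q(-s')(s-s'))$ is holomorphic on the closed left half-plane and is $O(|s'|^{-2})$. Its integral along the imaginary axis therefore vanishes, which means that $\int Q(i\tau)(s-i\tau)^{-1}\varrho_Q(\tau)\,d\tau=0$. Hence
\[
\frac{R_0(s)}{Q(s)}=\int_\R\frac{\varrho_Q(\tau)}{s-i\tau}\,d\tau\,.
\]
The real part of the right-hand side is $\pi$ times the Poisson integral of $\varrho_Q$. It is positive, and it tends to $\pi\varrho_Q(\tau)>0$ as $s\to i\tau$. So $R_0$ has no zero with $\re s\geq0$.
\end{proof}

\subsubsection{Choice of the frequencies}

Consider the functions $\re\big((i\tau)^a/B(i\tau)\big)$ for $0\leq a<\nu$. They are even and $O(\tau^{-2})$. They are linearly independent: if $P$ is real and $\re(P/B)$ vanishes on the imaginary axis, then $P(s)B(-s)=-P(-s)B(s)$, so that $B$ divides $P$. Closing the contour in the right half-plane shows that their integrals equal $\pi$ for $a=\nu-1$ and $0$ otherwise.

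We apply Lemma \ref{lem:quad} to these functions, with $\varrho=1/\pi$ and $\mathcal T=\mathbb Q$. We fix a set $\mathcal T_1\subset\mathbb Q$ as in the lemma that contains $0$ and has at least $p+2$ points. We then apply the lemma to the functions $\tau^a$ with $a$ even and $0\leq a<\ell$, with $\varrho=\varrho_Q$ and $\mathcal T=\mathbb Q\setminus\mathcal T_1$. This gives a finite set $\mathcal T_0'$.

Choose $\omega>0$ such that $\mathcal T_1\cup\mathcal T_0'\subset\omega\mathbb Z$. Write $\mathcal T_1=\omega J$ and $K_0:=\max J$. Fix an integer $K$ such that $\mathcal T_0'\subset[-\omega K,\omega K]$ and
\begin{equation}\label{K}
K\geq K_0+2\,(3|J|+2p+\ell+1)\,,
\end{equation}
where $|J|$ is the cardinality of $J$. Set
\[
S:=\{-K,\dots,K\}\,,\qquad Z:=S\setminus J\,,\qquad n:=2K-p\geq p\,,\qquad s_k:=\sigma+i\omega k\quad(k\in\mathbb Z)\,.
\]
The second application of the lemma gives positive even weights $\mu_k$ such that
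\begin{equation}\label{quad2}
\sum_{k\in Z}\mu_k(\omega k)^a=\int_\R\tau^a\varrho_Q(\tau)\,d\tau\,,\qquad0\leq a<\ell\,.
\end{equation}
For odd $a$, both sides vanish.

Two small parameters $\ep$ and $\sigma$ remain free. Put $\kappa_k:=\ep$ for $k\in Z$. There are positive numbers $\kappa_j=\kappa_{-j}$, $j\in J$, continuous in $(\ep,\sigma)$ near $(0,0)$, such that
\begin{equation}\label{quad1}
\sum_{k\in S}\kappa_k^2\,\frac{s_k^a}{B(s_k)}=\begin{cases}0\,,&0\leq a<\nu-1\,,\\1\,,&a=\nu-1\,.\end{cases}
\end{equation}
Indeed, by symmetry this is a real affine system in the unknowns $\kappa_j^2$, $j\in J$. At $(0,0)$ it is onto and has a positive solution, by the first application of the lemma. So ($*$) applies.

Define the real monic polynomials of degree $2K+1$
\[
\Pi(s):=\prod_{k\in S}(s-s_k)\,,\qquad E(s):=\Pi(s)\Big(1+\sum_{k\in S}\frac{\kappa_k^2}{s-s_k}\Big)\,.
\]
The numbers $\Pi'(s_k)=(-1)^k\omega^{2K}(K+k)!\,(K-k)!$ are real and even in $k$, and $E(s_k)=\kappa_k^2\,\Pi'(s_k)$. By Lagrange interpolation,
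\begin{equation}\label{lagr}
\sum_{k\in S}\frac{P(s_k)}{\Pi'(s_k)}=\text{the coefficient of $s^{2K}$ in $P$}\,,\qquad\text{if }\deg P\leq2K\,.
\end{equation}

\begin{lemma}\label{lem:E}
The polynomial $B$ divides $E$. If $\ep>0$ and $\sigma=0$, then $E$ is Hurwitz.
\end{lemma}

\begin{proof}
Let $\deg P<\nu$. The sum of the residues of $PE/(\Pi B)$ at all its finite poles is the coefficient of $s^{\nu-1}$ in $P$. By \eqref{quad1}, the residues at the points $s_k$ already add up to this value. Hence the residues at the zeros of $B$ add up to zero. The Taylor coefficients of $P$ at these zeros, of order smaller than the multiplicities, are arbitrary. So $E/(\Pi B)$ has no pole there, and $B$ divides $E$.

Let $\ep>0$ and $\sigma=0$. Then $E(s_k)\neq0$ for $k\in S$, and $\re(E/\Pi)\geq1$ at all other points of the closed right half-plane.
\end{proof}

\subsubsection{Choice of the scalar products}

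For a symmetric set $I\subset S$, let $\mathcal H(I)$ be the real vector space of complex matrices $X=(X_{kl})_{k,l\in I}$ such that $X_{kl}=X_{lk}$ and $X_{-k,-l}=\overline{X_{kl}}$. Such a matrix defines a real quadratic form $\sum X_{kl}x_kx_l$ on the sequences with $x_{-k}=\overline{x_k}$. We call $X$ \emph{positive} if this form is positive definite. For instance, the matrix $\mathbf 1$ with entries $1$ for $k+l=0$, and $0$ elsewhere, is positive. Matrices indexed by a subset of $S$ are extended by zero when needed.

For $G\in\mathcal H(S)$ and integers $d$, $a\geq0$ and $q>K$, define
\begin{align*}
\mathcal M_{d,a}&:=\sum_{k+l=d}G_{kl}\,(k-l)^a\,,\\
T_d(q)&:=\sum_{k+l=d}\frac{G_{kl}}{q-l}=\sum_{k+l=d}G_{kl}\,\frac{2(2q-d)}{(2q-d)^2-(k-l)^2}\,.
\end{align*}
The last equality comes from the symmetry of $G$, which also gives $\mathcal M_{d,a}=0$ for odd $a$. Put $\Delta:=K+K_0$. We impose the following equations, for even $a$ with $0\leq a<\ell$ and for $1\leq d\leq\Delta$:
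\begin{subequations}\label{gram}
\begin{align}
&\mathcal M_{0,a}=\sum_{k\in Z}\mu_k(2k)^a\,,\qquad\mathcal M_{d,a}=0\,,\label{gram:a}\\
&T_d(d+j)=0\qquad\text{for all $j\in J$ with $d+j>K$}\,,\label{gram:b}\\
&\sum_{j\in Z}T_{K+d-j}(K+d)=0\,.\label{gram:c}
\end{align}
\end{subequations}
The equations for $\mathcal M_{0,a}$ are real and the others are complex. Their coefficients do not depend on $(\ep,\sigma)$.

We next describe a family of matrices $G$ that a filter can realize. Fix a symmetric set $J_0\subset J$ with $p+1$ elements, and let $I:=S\setminus J_0$. Then $|I|=n$ and $Z\subset I$. Let $\mathcal L_j$, $j\in J_0$, be the Lagrange polynomials of degree $p$ for the nodes $J_0$. Let $H$ be the real $S\times I$ matrix whose rows in $I$ form the identity, and whose other entries are
\[
H_{jk}:=-\mathcal L_j(k)\,\kappa_k/\kappa_j\,,\qquad j\in J_0\,,\ k\in I\,.
\]
It satisfies $H_{-j,-k}=H_{jk}$.

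Put $W(s,s'):=\alpha(s)\alpha(s')+\beta(s)\beta(s')$. Since $\alpha$ and $\beta$ are coprime, $W(i\tau,-i\tau)>0$. Let $X^0\in\mathcal H(Z)$ be the positive matrix whose only nonzero entries are
\[
X^0_{k,-k}:=\mu_k/W(i\omega k,-i\omega k)\,.
\]
Let $\mathcal Y$ be the space of all $Y\in\mathcal H(Z)$ with $Y_{kl}=0$ for $|k+l|>\Delta$. For $Y\in\mathcal Y$, define
\begin{equation}\label{G}
X:=X^0+Y+\ep\mathbf 1\in\mathcal H(I)\,,\qquad G_{kl}:=W(s_k,s_l)\,(HXH^\top)_{kl}\,.
\end{equation}
Then $G\in\mathcal H(S)$. Moreover,
\begin{equation}\label{band}
G_{kl}=0\qquad\text{if }|k+l|>\Delta\,,
\end{equation}
because such $k$ and $l$ both belong to $Z$.

\begin{lemma}\label{lem:gram}
For $(\ep,\sigma)$ near $(0,0)$ there is $Y(\ep,\sigma)\in\mathcal Y$, continuous and with $Y(0,0)=0$, for which the matrix $G$ of \eqref{G} satisfies \eqref{gram}.
\end{lemma}

\begin{proof}
The equations are affine in $Y$ and continuous in $(\ep,\sigma)$. At $(0,0)$ we have $H_{jk}=0$ for $j\in J_0$ and $k\in Z$. Then $G$ is supported in $Z\times Z$, where $G_{kl}=W(i\omega k,i\omega l)(X^0+Y)_{kl}$, and $Y=0$ is a solution. By ($*$), it remains to show that the linear part is onto at $(0,0)$.

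Call a pair $(k,l)$ \emph{free} if $k>l$, both indices are in $Z$, and $W(i\omega k,i\omega l)\neq0$. Let $0\leq d\leq\Delta$. At least $(K-K_0)/2$ pairs in $S\times S$ satisfy $k>l$ and $k+l=d$. At most $2|J|$ of them have an index in $J$. The function $W$ vanishes at no more than $2p$ of them, since $W(s,i\omega d-s)$ has degree exactly $2p$ in $s$. By \eqref{K}, at least $\ell+|J|+1$ free pairs remain. They give distinct values of $x:=(k-l)^2$. By the choice of $Y$, the corresponding entries of $G$ can be prescribed independently, as complex numbers if $d\geq1$ and as real numbers if $d=0$.

Fix $d\geq1$. The equations \eqref{gram} of index $d$ involve only entries with $k+l\geq d$. In \eqref{gram:c}, the entries with $k+l=d$ occur only in the term $j=K$. Up to nonzero factors, the coefficients of these entries in the equations of index $d$ are
\[
x^{a/2}\quad(a\text{ even},\ 0\leq a<\ell)\,,\qquad\frac1{(d+2j)^2-x}\quad(j\in J\cup\{K\},\ d+j>K)\,.
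\]
Here $d+2j>2K-d>0$, so the poles are distinct. If there are $N_d$ of these functions, then $N_d\leq\ell+|J|+1$. A nontrivial linear combination of them is a nonzero rational function whose numerator has degree smaller than $N_d$. It cannot vanish at all the free pairs. Hence the left-hand sides of the equations of index $d$ take arbitrary values as the free entries with $k+l=d$ vary.

We may therefore solve for arbitrary right-hand sides successively for $d=\Delta,\Delta-1,\dots,1$. The equations for $d=0$ involve only entries with $k+l=0$, and they form a real Vandermonde system of full row rank.
\end{proof}

We record two consequences. On the set $k+l=d$, a polynomial in $l$ is a polynomial of the same degree in $k-l$. So \eqref{quad2}, \eqref{gram:a}, \eqref{band} and the symmetries of $G$ give, for every complex polynomial $P$ of degree smaller than $\ell$,
\begin{equation}\label{C1}
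\sum_{k+l=d}G_{kl}\,P(\omega l)=\begin{cases}\int_\R P(\tau)\varrho_Q(\tau)\,d\tau\,,&d=0\,,\\0\,,&d\neq0\,.\end{cases}
\end{equation}
Next, for every integer $q>K$, equations \eqref{gram:b}, \eqref{gram:c} and \eqref{band} give
\begin{equation}\label{C2}
\sum_{j+k+l=q}\frac{\kappa_jG_{kl}}{q-l}=\sum_{j\in J}\kappa_jT_{q-j}(q)+\ep\sum_{j\in Z}T_{q-j}(q)=0\,.
\end{equation}

\subsubsection{Construction of the filters}

First fix $\ep>0$ so small that Lemmas \ref{lem:E} and \ref{lem:gram} apply near $(\ep,0)$ and $X^0+Y(\ep,0)$ is positive on $Z$. Then fix $\sigma>0$ so small that $X^0+Y(\ep,\sigma)$ is still positive and that $E$ and $R_\sigma$ are Hurwitz. All the $\kappa_k$ are now positive, and $X$ is positive on $I$. Define
\[
\gamma:=R_\sigma E/B\,,\qquad\xi_k:=\frac1{\kappa_k\,\Pi'(s_k)}\quad(k\in S)\,.
\]
The polynomial $\gamma$ is real, monic and Hurwitz. Its degree is $(\ell-1)+(2K+1)-(p+\ell)=n$. The numbers $\xi_k$ are real, nonzero and even in $k$.

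The quadratic form of $X$ makes the sequences $(x_k)_{k\in I}$ with $x_{-k}=\overline{x_k}$ a Euclidean space of dimension $n$. Choose a linear isometry onto $\R^n$ and extend it complex-linearly. The images $\psi_k$, $k\in I$, of the unit sequences form a basis of $\mathbb C^n$, and
\[
\psi_{-k}=\overline{\psi_k}\,,\qquad\psi_k^\top\psi_l=X_{kl}\,.
\]
Let $v$ be the polynomial vector of degree at most $n-1$ such that $\xi_kv(s_k)=\psi_k$ for $k\in I$. It is real and its components are linearly independent. Thus $v(s)=T\,(1,s,\dots,s^{n-1})^\top$ for a real invertible matrix $T$.

Let $(A_c,b_c)$ be the controllable companion pair of $\gamma$, and set
\[
A:=TA_cT^{-1}\,,\qquad b:=Tb_c\,.
\]
This pair is admissible, with $\det(sI-A)=\gamma(s)$ and $\adj(sI-A)\,b=v(s)$. In particular $L=R_\sigma E$.

Define $\psi_j:=\xi_jv(s_j)$ also for $j\in J_0$. Since $p+n-1=2K-1$, formula \eqref{lagr} gives
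\[
\sum_{k\in S}\mathcal L_j(k)\,\kappa_k\psi_k=\sum_{k\in S}\frac{\mathcal L_j(k)\,v(s_k)}{\Pi'(s_k)}=0\,.
\]
This means that $\psi_j=\sum_{k\in I}H_{jk}\psi_k$. Hence $\psi_k^\top\psi_l=(HXH^\top)_{kl}$ on $S\times S$, and the vectors $\phi_k:=\xi_kV(s_k)=(\beta(s_k)\psi_k,\alpha(s_k)\psi_k)$ satisfy
\begin{equation}\label{phiG}
\phi_k^\top\phi_l=G_{kl}\,,\qquad k,l\in S\,.
\end{equation}

\subsubsection{Verification of the equations}

Set
\[
\bar\xi(t):=\sum_{k\in S}\xi_ke^{i\omega kt}\,,\qquad\kappa(t):=\sum_{k\in S}\kappa_ke^{i\omega kt}\,,\qquad\text{so that}\qquad\bar\phi(t)=\sum_{k\in S}\phi_ke^{i\omega kt}\,.
\]
By \eqref{phiG} and \eqref{C1} with $P=1$, we have $|\bar\phi|=1$.

The mean value of $\kappa\bar\phi$ is $\sum_k\kappa_k\phi_k=\sum_kV(s_k)/\Pi'(s_k)$. It vanishes by \eqref{lagr}, because $\deg V\leq2K-1$. So $-\kappa\bar\phi$ has the real periodic primitive
\[
\theta_{\rm osc}(t):=-\sum_{j+k\neq0}\frac{\kappa_j\phi_k}{i\omega(j+k)}\,e^{i\omega(j+k)t}\,.
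\]
Write $\theta_{\rm osc}^\top\bar\phi=\sum_qc_qe^{i\omega qt}$. For $q>K$, the coefficient $c_q$ is a multiple of the left-hand side of \eqref{C2}, so it vanishes. By conjugation, $c_q=0$ also for $q<-K$.

Let $P$ be the real polynomial of degree at most $2K$ with $P(s_q)=-c_q/\xi_q$ for $q\in S$. By \eqref{lagr}, its coefficient of $s^{2K}$ is $-\sum_q\kappa_qc_q$. This is the mean value of $-\kappa\,\theta_{\rm osc}^\top\bar\phi=\theta_{\rm osc}^\top\dot\theta_{\rm osc}$, which is zero. Thus $\deg P\leq2K-1=n+p-1$. By Proposition \ref{prop:error}, $P=\theta_0^\top V$ for some $\theta_0\in\R^{2n}$. It follows that
\[
\theta_0^\top\bar\phi=\sum_{q\in S}\xi_qP(s_q)e^{i\omega qt}=-\theta_{\rm osc}^\top\bar\phi\,.
\]
Therefore $\bar\theta:=\theta_0+\theta_{\rm osc}$ satisfies $\bar\theta^\top\bar\phi=0$ and $\dot{\bar\theta}=-\kappa\bar\phi$.

The first equation in \eqref{limit} follows from a Fourier form of the swapping identity of \cite{MOR80}. Write $\bar\theta=\sum_q\theta_qe^{i\omega qt}$, so that $-i\omega q\,\theta_q=\sum_{j+k=q}\kappa_j\phi_k$ for all $q$, including $q=0$. Since $\bar\theta^\top\phi\equiv0$,
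\begin{align*}
\bar\theta^\top Q(D)\phi&=\bar\theta^\top Q(D)\phi-Q(D)(\bar\theta^\top\phi)
=\sum_{q,l}\theta_q^\top\phi_l\,\big(Q(s_l)-Q(s_{q+l})\big)\,e^{s_{q+l}t}\\
&=\sum_{q,l}(-i\omega q\,\theta_q)^\top\phi_l\;Q[s_l,s_{q+l}]\,e^{s_{q+l}t}
=\sum_{j\in S}\kappa_j\sum_de^{s_{j+d}t}\sum_{k+l=d}G_{kl}\,Q[s_l,s_{j+d}]\,.
\end{align*}
For fixed $j$ and $d$, the factor $Q[s_l,s_{j+d}]$ is a polynomial of degree $\ell-1$ in $\omega l$. By \eqref{C1} and \eqref{R}, the innermost sum is $0$ for $d\neq0$ and $R_\sigma(s_j)$ for $d=0$. On the other hand, $L(s_j)\xi_j=R_\sigma(s_j)E(s_j)\xi_j=R_\sigma(s_j)\kappa_j$. We conclude that
\[
\bar\theta^\top Q(D)\phi=\sum_{j\in S}\kappa_jR_\sigma(s_j)e^{s_jt}=L(D)\xi\,.
\]
This completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:main}}

In both cases $\ell\geq1$, so we may take $(A,b)$, $\sigma$, $\bar\xi$, $\kappa$ and $\bar\theta$ from Proposition \ref{prop:per}. Multiplying every signal other than $\hat\theta$ by $\sqrt g$ reduces the problem to $g=1$.

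Let $\rho=\rho_0e^{-\sigma t}$, and let $x:=\rho\,(\xi,D\xi,\dots,D^{\deg L-1}\xi)$. Since $\deg(QV)<\deg L$, there are constant matrices $C$ and $C_z$ with $\rho\phi=Cx$ and $\rho\,Q(D)\phi=C_zx$. If $(A_L,b_L)$ is the companion pair of $L$, the first equation of \eqref{err:a} reads
\begin{equation}\label{x}
\dot x=(A_L-\sigma I)x+b_L\,\theta^\top C_zx+b_L\,r(t)\rho\,.
\end{equation}
Because $\ell\geq1$, we have $\deg V\leq\deg L-2$, and so $Cb_L=0$. On the set where $Cx\neq0$, the derivative of $U:=Cx/|Cx|$ along \eqref{x} is therefore a smooth function of $x$ alone, namely
\[
U_1:=\frac{(I-UU^\top)\,C(A_L-\sigma I)x}{|Cx|}\,.
\]

We introduce new variables $\vartheta\in\R^{2n}$ and $\zeta\in\R$, put $\theta:=\vartheta+\zeta U$, and complete \eqref{x} with
\begin{subequations}\label{split}
\begin{align}
&\dot\vartheta=-(\theta^\top U_1)\,U-\zeta U_1\,,\qquad\dot\zeta=\theta^\top U_1-|Cx|\,e/\rho\,,\\
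&\dot e=-\lambda e+|Cx|\,\zeta/\rho\quad\text{in (I)}\,,\qquad e=|Cx|\,\zeta/\rho\quad\text{in (II)}\,.
\end{align}
\end{subequations}
The system \eqref{x}, \eqref{split} has the form \eqref{casc}, with $x_1=(x,\vartheta)$, $\eta=(b_Lr,0)$ and
\begin{align*}
\text{(I):}&\quad x_2=(\zeta,e)\,,\quad c=1\,,\quad a=|Cx|\,,\quad\Omega=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad h=(\theta^\top U_1,-\lambda e)\,;\\
\text{(II):}&\quad x_2=\zeta\,,\quad c=2\,,\quad a=|Cx|^2\,,\quad\Omega=1\,,\quad h=\theta^\top U_1\,.
\end{align*}

Let $\bar x$ be the periodic vector with components $e^{-\sigma t}D^k(e^{\sigma t}\bar\xi)$, $0\leq k<\deg L$. By \eqref{limit}, it solves \eqref{x} with $\theta=\bar\theta$ and $\rho=0$. Along it, $|C\bar x|=1$, $U=\bar\phi$ and $U_1=\dot{\bar\phi}$. Differentiating $\bar\theta^\top\bar\phi=0$ gives $\bar\theta^\top U_1=\kappa$, whence $\dot{\bar\theta}=-(\bar\theta^\top U_1)U$. So $\bar x_1:=(\bar x,\bar\theta)$ is a periodic solution of the decoupled subsystem, and Assumptions \ref{A1}--\ref{A3} hold.

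For small $\rho_0$, Theorem \ref{thm:casc} provides a solution on $[0,\infty)$ with
\[
x-\bar x\to0\,,\qquad\vartheta-\bar\theta\to0\,,\qquad\zeta\to0\,,\qquad e=O(\rho)\,.
\]
We check that it solves \eqref{err}. From \eqref{split},
\[
\dot\theta=\dot\vartheta+\dot\zeta U+\zeta U_1=-|Cx|\,Ue/\rho=-\phi\,e\,,\qquad\text{and therefore}\qquad D(\theta^\top U-\zeta)=0\,.
\]
The constant $\theta^\top U-\zeta$ tends to zero because $\bar\theta^\top\bar\phi=0$, so it equals zero. Thus $|Cx|\,\zeta/\rho=\theta^\top\phi$, and \eqref{err:b} holds as well.

Proposition \ref{prop:error} now gives a closed-loop solution with $y=(Q\gamma\beta)(D)\xi$. Since $\deg(Q\gamma\beta)=\deg L-m$, the product $\rho y$ is a linear function of $x$. Hence
\[
\rho y-\bar y\to0\,,\qquad\text{where}\quad\bar y:=e^{-\sigma t}(Q\gamma\beta)(D)(e^{\sigma t}\bar\xi)\,.
\]
We have $\bar y\not\equiv0$, because $Q\gamma\beta$ has no zero with real part $\sigma$. As $y_r$ is bounded, the formula for $y-y_r$ follows. Finally, $\hat\theta-\theta^\star-\bar\theta\to0$, and $\bar\theta$ is not constant since $|\dot{\bar\theta}|=|\kappa|\not\equiv0$. \qed

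\subsection{Proof of Proposition \ref{prop:error}}\label{proof:error}

By controllability, the components of $v$ form a basis of the polynomials of degree smaller than $n$. Since $\alpha$ and $\beta$ are coprime, any $P$ can be written as $P_1\beta+P_2\alpha$ with $\deg P_1<p\leq n$. If $\deg P\leq n+p-1$, then also $\deg P_2<n$. This proves the spanning property. The vector $\theta^\star$ exists because $\deg(\alpha-M\beta)<p$.

Define
\[
y:=(Q\gamma\beta)(D)\xi\,,\qquad u:=(Q\gamma\alpha)(D)\xi\,,\qquad z:=Q(D)\phi\,,\qquad w:=(\gamma\alpha)(D)\xi-(M/Q)(D)y_r\,.
\]
Then $(u,y)$ is a trajectory of the plant in controllable canonical form, with partial state $(Q\gamma)(D)\xi$. Equations \eqref{ctrl:a} follow from $(sI-A)v=b\gamma$, and \eqref{ctrl:b} holds by construction. The definition of $\theta^\star$ gives
\[
u-\theta^{\star\top}z=L(D)\xi\,,\qquad w-\theta^{\star\top}\phi=(M/Q)(D)(y-y_r)\,.
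\]
The first identity and \eqref{err:a} give \eqref{ctrl:c}. In version (II), the second identity shows that $y-y_r-w+\hat\theta^\top\phi=\theta^\top\phi=e$. In version (I), it shows that $\hat y:=y-y_r-e$ satisfies $(D+\lambda)\hat y=w-\hat\theta^\top\phi$. \qed

\section{Conclusion}\label{sec:concl}

Monopoli's controller solves the model reference adaptive control problem only for relative degree one, and its variant with a static error equation solves it for no relative degree. The boundedness step missing from the original proof thus cannot be supplied under the original hypotheses. The obstruction is a periodic motion at infinity, along which the parameter error stays orthogonal to the regressor and keeps a constant norm. A result on cascades, which needs no stability of the driven subsystem, converts this motion into diverging solutions.

It remains open whether some particular families of filters yield a globally convergent controller, and whether divergence can occur from an open set of initial conditions.

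\end{document}
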